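\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Counting maps onto curves and arithmetic intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a Fermat curve of degree at least four or, more generally, a curve
over $\Qb$ whose Jacobian contains the cube of an abelian variety with complex
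multiplication. We prove that every complex curve of genus $g$ has at most
$\exp(Cg^{1-\delta})$ maps onto $Y$, where $C,\delta>0$ depend only on $Y$. For
an arbitrary target of genus at least two over $\Qb$ we obtain a subexponential
bound when the source has Faltings height $o(g^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be smooth complex projective curves of genera $g\ge2$ and
$\gamma\ge2$. By the theorem of de Franchis, the number $N(X,Y)$ of nonconstant
maps $X\to Y$ is finite. This paper is about its growth with $g$. The question
also governs higher dimensions: the estimates of Bandman and Libgober \cite{BL}
for maps onto curves and onto fibered surfaces are all expressed through bounds
for maps between curves.

Howard and Sommese \cite{HS} and Kani \cite{Ka} gave bounds depending only on
$g$. They were improved in \cite{T1}, \cite{NP}, \cite{CF}; for example,
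$$N(X,Y)\le 8(g-1)(2g-2)^{2g}$$
by \cite{CF}. For all targets together, a bound of order $(27g/2)^{2g}$ was
recently found by Tanabe \cite{T2}. For fixed $Y$, packing the homomorphisms of
Jacobians in a ball, as in Mumford's gap principle \cite{Mu}, gives
$N(X,Y)\le C^g$ (see also \cite{Ch}). Heier \cite{He} conjectured a polynomial
bound. The arguments just mentioned count points in a space of dimension
proportional to $g$, and do not get below an exponential.

Our purpose is to get below it. The main result has no hypothesis on the source.

\begin{theorem}\label{cm}
Let $Y$ be a curve over $\Qb$ whose Jacobian contains, up to isogeny, the cube of
a nonzero abelian variety with complex multiplication. There are $C,\delta>0$,
depending only on $Y$, such that every complex curve $X$ of genus $g\ge 2$
satisfies
$$N(X,Y)\le\exp\big(Cg^{1-\delta}\big).$$
\end{theorem}

In particular, for $n\ge4$ the equation $u^n+v^n=1$ has at most
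$\exp(C_ng^{1-\delta_n})$ nonconstant solutions in any complex function field of
genus $g$. The theorem also applies to the Klein quartic and to a suitable
\'etale cover of any hyperelliptic curve over $\Qb$ (see the Appendix). The bound
passes to every curve which dominates $Y$.

For other targets we need a condition on the stable Faltings height $h_F(X)$.

\begin{theorem}\label{small}
Let $Y$ be any curve of genus at least two over $\Qb$. There are $C,\delta>0$,
depending only on $Y$, such that every curve $X$ of genus $g\ge2$ over $\Qb$
satisfies
$$\log N(X,Y)\le Cg\left(\frac{g+\max(h_F(X),0)}{g^2}\right)^{\delta}.$$
\end{theorem}

These results fall short of Heier's conjecture. The exponent $\delta$ is very
small, and we do not know how to remove the hypothesis on $Y$ from
Theorem~\ref{cm}.

Section 2 collects the tools. Theorem~\ref{small} is proved in Section 3, and
Theorem~\ref{cm} in Section 4.

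The idea of the proof is as follows. A very large finite set in $\R^r$ carries a
measure on which polynomials with small higher derivatives are almost affine.
Such a set cannot satisfy many well spread nonlinear equations. On a single
Riemann surface the maps to $Y$ satisfy only about $g$ equations of given degree,
which is too few. We therefore specialize $X$ to a number field. If the relevant
heights are small, the arithmetic Hodge index theorem shows that the Galois
conjugates of $X$ supply well spread equations. If they are large, the maps behave
like irrational pencils on a surface. Equations of Castelnuovo--de Franchis type
then hold in the arithmetic Picard group, and complex multiplication forces them
to be well spread.

The first principle is modelled on the reweighting method of Barak, Kothari and
Steurer \cite{BKS} and on Eldan's localization \cite{El}, in the form of a
Gaussian observation \cite{EM}. Our use of small heights is a variant of
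quantitative equidistribution, which originates in \cite{SUZ}.

Throughout, $C,c,\delta$ are positive constants which depend only on $Y$ and may
change from line to line. For operators and tensors, $\|\cdot\|_2$ is the
Hilbert--Schmidt norm and $\|\cdot\|_p$ is the Schatten norm. For a random vector,
$\Var\xi=\E|\xi-\E\xi|^2$.

\section{Preliminaries: intersection numbers and large finite sets}

Let $X$ be a curve over a number field $k$. We enlarge $k$ freely, so that all
maps considered are defined over it. We use real combinations of integrable adelic
line bundles \cite{Z2}, with intersection numbers divided by $[k:\mathbb Q]$. Let
$\Phi$ be the trivial bundle with the constant metric for which
$u\cdot\Phi=\deg u$. The Hodge index theorem (\cite{Fa}, \cite{Hr}, \cite{YZ})
says that
\begin{equation}\label{hodge}
u^2\le0\quad\text{if}\quad\deg u=0 .
\end{equation}
So the intersection form has only one positive direction. Write $\int_X$ for the
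average over $\sigma:k\to\CC$ of the integrals over the conjugates $X_\sigma$.
Pair $u$ with the trivial bundle metrized by a smooth real function $\varphi$ on
$\bigsqcup X_\sigma$. Then \eqref{hodge} and the Cauchy--Schwarz inequality give
\begin{equation}\label{energy}
\Big(\int_X\varphi\,c_1(u)\Big)^2\le C\,(-u^2)\int_X|d\varphi|^2
\quad\text{if}\quad\deg u=0 .
\end{equation}

Let $A$ be an abelian variety with a symmetric ample line bundle $\Theta$,
carrying its canonical metrics. The map $a\mapsto L_a=a^*\Theta$ is quadratic, so
it extends to the finite-dimensional space $\Mor_k(X,A)\otimes\R$. The classes
$L_a$ are limits of nef classes, so any two of them have nonnegative intersection.
The form $c_1(L_a)$ is comparable to $\sum|a^*\omega_i|^2$, where the $\omega_i$
are a basis of the invariant differentials. We have $\deg L_a=0$ exactly for the
constants $a\in A(k)\otimes\R$.

Put $V=\Hom(J_X,J_Y)\otimes\R$, so that $\dim V\le4\gamma g$. For $A=J_Y$ we take
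$\Theta$ in twice the principal polarization. Then $\deg L_a$ is the positive
definite trace form on $V$, and we denote it by $\deg a$.

\begin{lemma}\label{gap}
Let $F$ be a set of maps $X\to Y$ of degree $d$. Then $\deg f_*\le Cd$, and
$\deg(f_*-f'_*)\ge cd$ for distinct $f,f'\in F$. Moreover
$\log|F|\le Cd\log(eg/d)$.
\end{lemma}

\begin{proof}
The trace of $f_*f'^*$ on $H^1(Y)$ is $2\gamma d$ if $f=f'$. Otherwise it is an
integer in $[-2\gamma d,2d]$, because $2d-\tr f_*f'^*$ is the number of
coincidences. This proves the first two claims. The polynomials
$a\mapsto\prod_{j=-2\gamma d}^{2d}(\tr af^*-j)$ on $V$, for $f\in F$, are linearly
independent, as in \cite{DGS}. Hence $|F|\le\binom{4\gamma g+s}{s}$ with
$s=2\gamma d+2d+1$.
\end{proof}

Since $d<g$, it suffices in both theorems to count maps of one degree.

\begin{lemma}\label{ode}
Let $\omega_1,\dots,\omega_\gamma$ be a basis of $H^0(Y,K_Y)$. There are an
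integer $n$ and polynomials $Q_i$ of degree less than $n$ with the following
property. If $f$ is a holomorphic map of a disc to $Y$ and
$f^*\omega_i=u_i(w)\,dw$, then
$$P_i:=u_i^n-Q_i(u_1,\dots,u_\gamma,u_1',\dots,u_\gamma',u_1'',\dots)=0 .$$
\end{lemma}

\begin{proof}
For a section $s$ of $K_Y^m$, the bracket $\{\omega_i,s\}=\omega_is'-m\omega_i's$
is a section of $K_Y^{m+2}$, and its formation commutes with pullback. If $s$
vanishes at a point where $\omega_i$ does not, the bracket lowers the order of
vanishing by one. So, starting from $\{\omega_1,\omega_2\}\ne0$, we get finitely
many iterated brackets $s_j$ without common zero. The degree of $s_j$ as a
differential polynomial in the $\omega_i$ is smaller than its weight. The canonical
ring is integral over the subring generated by the $s_j$. A homogeneous integral
equation for $\omega_i$ has the required form, and we make the degrees equal by
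multiplying by powers of $\omega_i$.
\end{proof}

The next lemma is the principle mentioned in the introduction.

\begin{lemma}\label{lin}
Let $n\ge2$ and $R\ge1$. Let $F$ be a finite set, $x$ a map from $F$ to a subset
of diameter at most $1$ in a Euclidean space of dimension at most $r$, and $\xi$ a
map from $F$ to the unit ball of a Hilbert space. There is a probability measure
$\mu$ on $F$ with
\begin{equation}\label{atoms}
\mu(f)\le e^{8r/R}/|F|\qquad(f\in F)
\end{equation}
and with the following property. Let $p$ be any polynomial map of degree at most
$n$, with values in a Hilbert space, such that on $F$:
\begin{itemize}
\item[(a)] $p(x)$ and $r^{-1/2}Dp(x)$, the latter with the norm $\|\cdot\|_2$, are
images of $\xi$ under linear maps of norm at most $1$, and $Dp(x)$ has operator
norm at most $1$;
\item[(b)] $\|D^jp(x)\|_2^2\le r^jR^{-4n}$ for $2\le j\le n$.
\end{itemize}
Then, with $B=\E_\mu Dp(x)$, we have $\Var_\mu(p(x)-Bx)\le C_n/R$.
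\end{lemma}

\begin{proof}
Translate $x$ into the unit ball, and put $\zeta=(x,\xi)$ and $t=r/R$. Let $\mu$
maximize
$$\operatorname{Ent}(\mu)+t\,|\E_\mu\zeta|^2,$$
where $\operatorname{Ent}$ is the Shannon entropy. Then $\mu$ has full support
and $\mu(f)$ is proportional to $\exp(2t\langle\zeta(f),\E\zeta\rangle)$. This
gives \eqref{atoms}.

Let $Z=x+s^{-1/2}G$, where $G$ is an independent standard Gaussian vector. The
mutual information of $f$ and $Z$ is at most $s/2$. Compare $\mu$ with its
conditional measures given $Z$, and average over $Z$. Maximality gives
$$t\,\Var\E(\zeta\mid Z)\le s/2 .$$
For a polynomial map $P$ put $\widehat P=e^{-\Delta/2s}P$. The Hermite expansion
in $G$ shows that
$$\E_G|\widehat P(Z)-P(x)|^2=\sum_{j\ge1}\frac{\|D^jP(x)\|_2^2}{j!\,s^j}.$$
The conditional expectation of $P(x)$ given $Z$ approximates $P(x)$ at least as
well as $\widehat P(Z)$. So if $P(x)$ equals, up to a constant, the image of
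$\zeta$ under a linear map of norm at most $2$, then
\begin{equation}\label{est}
\Var P(x)\le\sum_{j\ge1}s^{-j}\,\E\|D^jP(x)\|_2^2+2s/t .
\end{equation}
Taking $P=r^{-1/2}Dp$ and $s=rR^{-4}$ in \eqref{est} gives
$\E\|Dp(x)-B\|_2^2\le C_nrR^{-3}$. Now take $P=p-B$ and $s=rR^{-2}$.
\end{proof}

\begin{remark}
If the hypotheses hold only up to a factor $\Lambda\ge1$, rescaling gives the
conclusion up to a power of $\Lambda$. For a single map $p$ we may take
$\xi=(p(x),r^{-1/2}Dp(x))$. Then (a) only asks that $p(x)$ and the operator norm
of $Dp(x)$ be bounded.
\end{remark}

\section{The case of small height}

In this section $Y$ is any curve of genus at least two over $\Qb$. Let $L_0$ be a
class of degree $1$ on $X$ of the form $L_b$, where $b$ is a real combination of
maps to some abelian variety. For $a\in V$ let $q(a)$ be the minimum of
$L_{\tilde a}\cdot L_0$ over the lifts $\tilde a\in\Mor_k(X,J_Y)\otimes\R$ of $a$.
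This is a positive semidefinite quadratic form.

\begin{proposition}\label{arch}
Let $1\le h\le g$, and let $F$ be a set of maps $X\to Y$ of degree $d$ such that
$q(f_*-f'_*)\le h$ for all $f,f'\in F$. Then $\log|F|\le Cg(h/g)^\delta$.
\end{proposition}

\begin{proof}
Give $V$ the norm $|a|^2=\deg a/g+q(a)/h$. The vectors $x=f_*$, for $f\in F$,
then form a set of bounded diameter. Put $\rho=c_0d/g$, where the small constant
$c_0$ is chosen in Step 4. We write $\Lambda$ for quantities bounded by
$C\rho^{-C}$.

\smallskip
\emph{Step 1: discs.} Give each $X_\sigma$ its hyperbolic metric. By the collar
lemma \cite{Bu}, the set where the injectivity radius is less than $\rho$ has area
at most $C\rho g$. In its complement choose a maximal $\rho/4$-separated set. The
discs $D$ of radius $\rho$ around its points are embedded and have bounded
overlap. Discard those whose $c_1(L_0)$-mass exceeds $1/g$; there are at most $Cg$
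of them on each $X_\sigma$. Let $\Omega_\sigma$ be the union of the discs
$\frac14D$ for the remaining $D$. Its complement has area at most $C\rho g$.

For $a\in V$ let $m_D$ be the $c_1(L_a)$-mass of $\frac12D$. Let $\Sigma$ be the
average over $\sigma$ of the sum of the $m_D^2$ over the remaining discs. Put
$\varphi=\sum m_D\psi_D$, where $0\le\psi_D\le1$ is supported in $D$, equals $1$
on $\frac12D$ and has bounded Dirichlet integral. Then
$$\int_X\varphi\,c_1(L_a)\ge\Sigma,\qquad
\int_X\varphi\,c_1(L_0)\le C\sqrt{\Sigma/g},\qquad
\int_X|d\varphi|^2\le C\Sigma .$$
For the minimizing lift, $u=L_{\tilde a}-(\deg a)L_0$ has degree $0$ and
$-u^2\le2q(a)\deg a$. So \eqref{energy} gives
\begin{equation}\label{four}
\Sigma\le C\big(q(a)\deg a+(\deg a)^2/g\big)\le Cgh\,|a|^4 .
\end{equation}

\emph{Step 2: jets.} Let $\Omega=\bigsqcup\Omega_\sigma$, with the area divided by
$g[k:\mathbb Q]$ as measure $dz$. Its total mass is bounded. For $z\in\Omega$ write
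$a^*\omega_i=u_i(w)\,dw$ in a Poincar\'e disc coordinate centered at $z$. Let
$T_za$ be the vector of the values at $0$ of the $u_i$ and of the derivatives
which occur in Lemma~\ref{ode}. On $X_\sigma$ we use the conjugates of $Y$,
$\omega_i$ and $P_i$; there are only finitely many of these.

By the Schwarz lemma and Cauchy's estimates, $|T_zx|\le C$ for $x=f_*$. For
arbitrary $a$ and $z\in\frac14D$, Cauchy's estimates give
$|T_za|^2\le\Lambda m_D$. With \eqref{four} this yields
$$|T_za|^2\le\Lambda g|a|^2,\qquad\int|T_za|^2dz\le\Lambda|a|^2,\qquad
\int|T_za|^4dz\le\Lambda h|a|^4 .$$
Put $\kappa(z,z')=\|T_zT_{z'}^*\|_2$. Applying these bounds to the columns of
$T_{z'}^*$, we get $\kappa\le\Lambda g$, $\int\kappa^2dz\le\Lambda g$ and
$\int\kappa^4dz\le\Lambda hg^2$. Therefore, for bounded $j\ge2$,
\begin{equation}\label{kernel}
\int\kappa(z,z')^{j+1}dz\le\Lambda g^j\sqrt{h/g}.
\end{equation}

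\emph{Step 3: differentiating the equations.} Apply Lemma~\ref{lin} with degree
$2n$, $r=4\gamma g$ and $R=(g/h)^{1/16n}$. For $\xi$ take the collection of all
monomials of degree at most $2n$ in the real coordinates of $T_zx$, viewed as
elements of $L^2(\Omega)$. We obtain a measure $\mu$. Let $y,y_1,y_2,\dots$ be
copies of $x-\E x$, independent of each other and of $x$.

Let $\Psi_z$, for $z\in\Omega$, be Hilbert space valued polynomials of degree at
most $n$ on the space of jets, with bounded coefficients. They may depend on
$\mu$. We claim that
\begin{equation}\label{rev}
\E\int|D\Psi_z(T_zx)\,T_zy|^2dz\le\Lambda\big(\sqrt e+R^{-1/2}\big),
\quad\text{where}\quad e=\E\int|\Psi_z(T_zx)|^2dz .
\end{equation}
Put $\phi_z=\frac12\nabla|\Psi_z|^2$ and $p(v)=\int T_z^*\phi_z(T_zv)\,dz$. Then
$|p(x)|^2\le\Lambda\int|\phi_z(T_zx)|^2dz$, the operator norm of $Dp(x)$ is at
most $\Lambda$, and
$$\|D^jp(x)\|_2^2\le\iint\|D^j\phi_z(T_zx)\|_2\,\|D^j\phi_{z'}(T_{z'}x)\|_2\,
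\kappa(z,z')^{j+1}\,dz\,dz' .$$
For $j=1$, Schur's test bounds the right side by
$\Lambda g\int\|D\phi_z\|_2^2\,dz$. The bounds for $p$ and $Dp$ hold with
arbitrary $L^2$ functions in place of $\phi_z$ and $D\phi_z$, so (a) holds up to
$\Lambda$. For $j\ge2$, \eqref{kernel} gives (b) up to $\Lambda$. Since
$\E|p(x)|^2\le\Lambda e$, the lemma shows that $\E|By|^2\le\Lambda(e+1/R)$. On
the other hand,
$$\E\langle By,y\rangle=\E\int\Big(|D\Psi_z\,T_zy|^2+
\langle\Psi_z,D^2\Psi_z(T_zy,T_zy)\rangle\Big)dz,$$
with $\Psi_z$ and its derivatives evaluated at $T_zx$. The second term contributes
$O(\sqrt e)$. This proves \eqref{rev}.

Apply \eqref{rev} successively to $\Psi_z=D^jP_i(\,\cdot\,)(T_zy_1,\dots,T_zy_j)$,
with values in $L^2(\mu^j)$, for $j=0,\dots,n-1$. For $j=0$ we have $e=0$, and
each left side is the next $e$. By Lemma~\ref{ode}, $D^nP_i$ is $n!$ times the
product of the $u_i$-coordinates of its arguments. Hence
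$\int(\Var u_i(z))^n\,dz\le\Lambda R^{-2^{-n}}$, where $u_i(z)$ is the
$u_i$-coordinate of $T_zx$. By H\"older's inequality,
\begin{equation}\label{upper}
\sum_i\int\Var u_i(z)\,dz\le C\rho^{-C}(h/g)^{c}.
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\mu(f)\le1/2$ for all $f$. Then two
independent samples differ with probability at least $1/2$. By Lemma~\ref{gap}
and the Schwarz lemma, the left side of \eqref{upper} is at least $cd/g-C\rho$.
We fix $c_0$ so that this is at least $cd/2g$. Then \eqref{upper} gives
$d/g\le C(h/g)^{c}$, and the last claim of Lemma~\ref{gap} proves the proposition.
If instead $\mu(f)>1/2$ for some $f$, it follows from \eqref{atoms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Put $h_1=1+\max(h_F(X),0)/g$. By Lemma~\ref{gap} we may assume $h_1\le g$. Let
$b\in\Mor(X,J_X)\otimes\R$ be $x\mapsto x-K_X/(2g-2)$, and use twice the principal
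polarization. Then $\deg L_b=2g$. Also $L_b^2=g\,\omega_a^2/(g-1)$, where the
admissible self-intersection $\omega_a^2$ is at most the Arakelov one \cite{Z1}.
Noether's formula \cite{Fa} and the lower bound $-2g\log(2\pi^4)$ for Faltings'
delta invariant \cite{Wi} give $\omega_a^2\le12h_F(X)+Cg$. So $L_b^2\le Cgh_1$.

Take $L_0=L_b/2g$. Let $e_j$ be a basis of $V$ which is orthonormal for $\deg$.
On tangent spaces $\deg$ is the squared Hilbert--Schmidt norm, up to a constant.
So Bessel's inequality shows that $C\Theta_{J_X}-\sum e_j^*\Theta_{J_Y}$ is nef,
and hence
$$\sum_jq(e_j)\le C\,L_b\cdot L_0\le Ch_1 .$$
By Sudakov's inequality \cite[Theorem 3.18]{LT}, the ball $\{\deg a\le Cg\}$ can
be covered by $\exp(Cgh_1/h)$ sets on each of which $q(a-a')\le h$. Take
$h=\sqrt{gh_1}$ and apply Proposition~\ref{arch} to each of these sets.
\end{proof}

\section{Maps onto curves with complex multiplication}

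Now let $Y$ be as in Theorem~\ref{cm}, and let $F$ be the set of maps $X\to Y$ of
degree $d$. Spread out $X$ and these maps over a $\Qb$-variety, and specialize to
a general closed point. The genus and the degrees are preserved, and the maps stay
distinct. So we may assume that $X$ is defined over a number field. We may also
assume that $g$ is large. The symbol $o(1)$ refers to $g\to\infty$ and is uniform
in $X$. \emph{In this section all intersection numbers and degrees of classes on
$X$ are divided by $d$}, so that $f^*u\cdot f^*v=u\cdot v$ for $f\in F$.

Let $A$ be a simple abelian variety with complex multiplication by a field $E$,
whose cube is an isogeny factor of $J_Y$. Let $\langle a,b\rangle$ be the
symmetric bilinear map with $\langle a,a\rangle=L_a$. The Rosati involution is
complex conjugation, so $\langle ua,b\rangle=\langle a,\bar ub\rangle$ for
$u\in E$. Fix one factor $\CC$ of $E\otimes\R$. Let $M$ be the corresponding
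summand of $\Mor_k(X,A)\otimes\R$, and $M_0\subset M$ the subspace of constants.
These are complex vector spaces, and $\dim M/M_0\le g$. The map
$$[a,b]=\langle a,b\rangle+i\langle a,ib\rangle$$
takes values in complexified classes. It is linear in $a$ and satisfies
$[b,a]=\overline{[a,b]}$ and $[a,a]=L_a$.

\begin{lemma}\label{cross}
\emph{a)} For all $a,b,a',b'\in M$ we have $L_a^2=0$ and
\begin{equation}\label{anti}
[a,b]\cdot[a',b']=-[a',b]\cdot[a,b'] .
\end{equation}
\emph{b)} If $a,a'\in M$ and $e,e'\in M_0$, then $[a,e]\cdot[a',e']=0$.
\end{lemma}

\begin{proof}
a) We can write $L_a=\varphi^*\theta$, where $\varphi:X\to A^m$ is a morphism and
$\theta$ is a real combination of symmetric line bundles with canonical metrics.
The tangent space of $A$ is free of rank one over $E\otimes\R$. So the Hermitian
form of $\theta$ has rank at most one, and $\theta^2=0$ in $H^4(A^m,\R)$. This
relation is a real combination of rational relations $\sum c_{ij}D_iD_j=0$ between
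symmetric divisor classes. Each of them holds in the rational Chow ring, because
the subalgebra generated by symmetric divisors injects into cohomology \cite{OS}.

Enlarge $k$ so that these relations hold over $k$ and $A$ has good reduction. On
the abelian scheme, the arithmetic class
$\sum c_{ij}\hat c_1(D_i)\hat c_1(D_j)$ is then represented by vertical cycles and
a smooth $(1,1)$-form. Its height pairing \cite{BGS} with a curve is therefore
bounded by a fixed multiple of the degree of the curve. Replacing $\varphi$ by
$N\varphi$ multiplies the pairing by $N^4$ and the degree by $N^2$. So the pairing
vanishes, and $L_a^2=0$. Polarization gives \eqref{anti}.

b) Let $\varphi,\psi:X\to A$ be morphisms, let $P,Q\in A(k)$, and let
$\varphi^\dagger:A\to J_X$ be the adjoint of $\varphi_*$. Up to a multiple of
$\Phi$, the class $2\langle\varphi,P\rangle$ is the flat metrized bundle attached
to $\varphi^\dagger P$. By the Faltings--Hriljac formula (\cite{Fa}, \cite{Hr}),
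$\langle\varphi,P\rangle\cdot\langle\psi,Q\rangle$ is a fixed multiple of the
N\'eron--Tate pairing of $\psi_*\varphi^\dagger P$ with $Q$. Replacing
$(\varphi,\psi)$ by $(u\varphi,u\psi)$ multiplies $\psi_*\varphi^\dagger\in E$ by
$u\bar u$. Hence $[a,e]\cdot[a',e']$ is unchanged under $(a,a')\mapsto(ia,ia')$.
It is complex bilinear in $(a,a')$, so it vanishes.
\end{proof}

In the analogous space for $Y$ choose $\alpha_1,\alpha_2,\alpha_3$ with
$\deg[\alpha_i,\alpha_j]=\delta_{ij}$. For $f\in F$ put
$$x_i=f^*\alpha_i,\qquad L_f=L_{x_1},\qquad\dist(f,f')=\sqrt{L_f\cdot L_{f'}} .$$
If $L_a$ and $L_b$ have degree $1$, then $2L_a\cdot L_b=-(L_a-L_b)^2$. So, by
\eqref{hodge}, $\sqrt{L_a\cdot L_b}$ satisfies the triangle inequality on such
elements. If $u$ is a fixed class of degree $0$ on $Y$, then $(f^*u)^2$ and
$f^*u\cdot L_f$ are constants, and \eqref{hodge} gives
\begin{equation}\label{zero}
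|f^*u\cdot L_{f'}|\le C(1+\dist(f,f')) .
\end{equation}

To $f_0\in F$ and $\varepsilon\ge1$ we attach a class and two Hermitian norms:
\begin{equation}\label{norms}
H=\frac{L_{f_0}+\varepsilon^2\Phi}{\sqrt2\,\varepsilon},\qquad
\|u\|^2=2|u\cdot H|^2-u\cdot\bar u,\qquad |a|^2=L_a\cdot H .
\end{equation}
Here $H^2=1$, classes $u$ are taken modulo numerical equivalence, and $a\in M$. We
write $(a,b)=[a,b]\cdot H$. We have $|u\cdot v|\le\|u\|\|v\|$ and
$\|L_a\|=\sqrt2|a|^2$. By \eqref{anti} it follows that $\|[a,b]\|\le2|a||b|$. If
$\dist(f,f_0)\le\varepsilon$, then the definitions and \eqref{zero} give
\begin{equation}\label{pencil}
\varepsilon/\sqrt2\le L_f\cdot H\le\sqrt2\,\varepsilon,\qquad
\|[x_i,x_j]-\delta_{ij}L_f\|\le C .
\end{equation}
For large $\varepsilon$ these are the equations which we use. The following lemma
says that they are well spread.

\begin{lemma}\label{spread}
Let $W\subset M$ be a subspace of dimension $r$, and define $s$ on
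$W\otimes\overline W$ by $s(a\otimes\bar b)=[a,b]$. For the norms \eqref{norms},
$$\|s^*s\|_2^2\le Cr^{5/2},\qquad
\sum_j\|s^*[a,e_j]\|^2\le Cr^{5/3}|a|^2\quad(a\in W),$$
where the $e_j$ are an orthonormal basis of $W$.
\end{lemma}

\begin{proof}
The intersection form is negative definite on $H^\perp$. Orthonormal coordinates
there give Hermitian operators $S_\alpha$ on $W$ with
$$[a,b]\cdot[a',b']=(a,b)(a',b')-\sum_\alpha(S_\alpha a,b)(S_\alpha a',b') .$$
For $Z\in\operatorname{End}W$ put
$$\Psi(Z)=\sum S_\alpha ZS_\alpha,\qquad G(Z)=\sum\tr(S_\alpha Z)S_\alpha,\qquad
\mathcal I(Z)=Z+(\tr Z)I .$$
Applied to operators of rank one, \eqref{anti} says that $\Psi+G=\mathcal I$. In
particular
$$\sum(S_\alpha a,a)^2=|a|^4,\qquad\tr G+\sum(\tr S_\alpha)^2=r(r+1).$$
The first identity shows that $\sum v_\alpha S_\alpha$ has operator norm at most
$|v|$ for real $v$. Hence $0\le G\le r$, and $\Psi(I)=(r+1)I-G(I)$ has operator
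norm at most $2(r+1)$. Now we expand, and use $\Psi\le\mathcal I$ for the
Hilbert--Schmidt product:
\begin{align*}
\sum_\nu\|\Psi(S_\nu)\|_2^2
&=\sum_{\alpha,\beta,\nu}\tr(S_\nu S_\alpha S_\beta S_\nu S_\beta S_\alpha)
=\sum_{\alpha,\beta}\big(\Psi(S_\alpha S_\beta),S_\alpha S_\beta\big)\\
&\le\tr\big(\Psi(I)^2\big)+\tr G^2\le Cr^3 .
\end{align*}
Also $\sum\|\mathcal I(S_\nu)\|_2^2\le Cr^3$. Therefore
$\tr G^3=\sum\|G(S_\nu)\|_2^2\le Cr^3$.

The operator $s^*s$ is the sum of $G$ and an operator of rank one and norm $r$. So
$\|s^*s\|_1\le Cr^2$ and $\|s^*s\|_3\le Cr$, which gives the first claim. The map
$T:\bar b\mapsto[a,b]$ has rank at most $r$ and norm at most $2|a|$. The second
claim follows from $\tr(ss^*TT^*)\le\|ss^*\|_3\|TT^*\|_{3/2}$.
\end{proof}

\begin{lemma}\label{cluster}
Let $\varepsilon\ge g^{1/4}$. Every nonempty $\cA\subset F$ of diameter at most
$\varepsilon$ contains a subset of diameter $o(1)\varepsilon$ with at least
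$\exp(-Cg^{39/40})|\cA|$ elements.
\end{lemma}

\begin{proof}
Use \eqref{norms} with $f_0\in\cA$. In this proof we divide the $x_i$ by
$\sqrt\varepsilon$ and put $L=L_f/\varepsilon$. By \eqref{pencil},
\begin{equation}\label{scaled}
|x_i|\le C,\qquad L\cdot H\ge c,\qquad[x_i,x_j]=\delta_{ij}L+o(1).
\end{equation}
We apply Lemma~\ref{lin} twice, with $n=3$, $r=Cg$ and $R=g^{1/40}$.

\smallskip
\emph{Step 1: the constants.} The dimension of $M_0$ is not bounded in terms of
$g$, so we first pass to a smaller space. Let $M_1=M_0^\perp$, and write
$x_i=a_i+c_i$ with $a_i\in M_1$ and $c_i\in M_0$. For $e,e'\in M_0$ we have
$[e,e']=(e,e')\widetilde\Phi$, where $\widetilde\Phi=\sqrt2\,\varepsilon\Phi$ has
norm $\sqrt2$. For $b\in M_1$ the class $[b,e]$ is orthogonal to $H$ and to $\Phi$.
By \eqref{anti},
$$-[b,e]\cdot[e',b']=(e',e)\,[b,b']\cdot\widetilde\Phi .$$
So the map $M_1\otimes\overline{M_0}\ni b\otimes\bar e\mapsto[b,e]$ has bounded
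operator norm.

Let $j\ne i$ and $e\in M_0$. Expand $[x_i,x_j]\cdot[a_j,e]=o(1)|e|$. The two terms
containing $c_j$ vanish, one by Lemma~\ref{cross}b) and the other because
$\Phi\cdot[a_j,e]=0$. Using \eqref{anti} and $L_{a_j}\cdot\widetilde\Phi=\sqrt2$,
we get
$$\sqrt2\,(c_i,e)=[a_i,a_j]\cdot[a_j,e]+o(1)|e| .$$
Thus $(c_1,c_2,c_3)=p(a)+o(1)$, where $a=(a_1,a_2,a_3)$ and $p$ is a cubic map
built from the bounded real trilinear map
$$(b,b',b'')\longmapsto[b,b']\cdot[b'',\,\cdot\,] .$$
As a linear map of $b''$, this has Hilbert--Schmidt norm at most $C|b||b'|$. By
\eqref{anti}, the same holds with $b$ and $b''$ exchanged. Hence
$\|D^2p\|_2^2\le Cg$ and $\|D^3p\|_2^2\le Cg^2$ at our points.

By Lemma~\ref{lin} and Markov's inequality, $p(a)$ is within $o(1)$ of one affine
function of $a$ on a subset $\cA'$ of measure at least $1/2$. By \eqref{atoms},
$|\cA'|\ge\exp(-Cg^{39/40})|\cA|$. So on $\cA'$ all the $x_i$ are within $o(1)$ of
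one complex subspace $W\subset M$ of dimension at most $Cg$. We replace them by
their projections to $W$. This preserves \eqref{scaled}.

\smallskip
\emph{Step 2: the Hessian.} On the real Euclidean space $W^3$ consider
$$Q(v)=\tfrac12\sum_{i\ne j}\|[v_i,v_j]\|^2 .$$
For $b\in W^3$ put $\beta_{ij}=[x_i,b_j]+[b_i,x_j]$, $\tau=\sum[x_i,b_i]$ and
$L_b=\sum L_{b_i}$. At $x=(x_1,x_2,x_3)$ we have, by \eqref{scaled},
$$\nabla Q=o(1),\qquad D^2Q(b,b)=\sum_{i\ne j}\|\beta_{ij}\|^2+o(1)|b|^2 .$$
The identity \eqref{anti} gives
$$-\sum_{i\ne j}\beta_{ij}\cdot\bar\beta_{ij}
=2\sum_{i\ne j}L_{x_i}\cdot L_{b_j}+2\re\tau^2,\qquad
\tau\cdot\bar\tau=-\sum_{i,j}[x_i,x_j]\cdot[b_j,b_i] .$$
Up to $o(1)|b|^2$, the first term on the right of the first formula is
$4L\cdot L_b$, and $\tau\cdot\bar\tau=-L\cdot L_b$. Since
$[x_i,b_i]\cdot L_{x_i}=0$, we also have $\tau\cdot L=o(1)|b|$. The intersection
form is negative semidefinite on $L^\perp$, because $L^2=0$, and
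$L\cdot H\ge c$. Hence $(\im\tau)^2\le o(1)|b|^2$. As
$\re\tau^2=\tau\cdot\bar\tau-2(\im\tau)^2$, we conclude that
\begin{equation}\label{hess}
D^2Q(x)(b,b)\ge2L\cdot L_b-o(1)|b|^2 .
\end{equation}

\emph{Step 3: concentration.} Take $p=\nabla Q$. The coefficients of its second
and third derivatives are bounded sums of entries of $s^*s$, with one argument
equal to some $x_i$ in the case of the second derivative. By Lemma~\ref{spread},
$$\|D^2p(x)\|_2^2\le Cg^{5/3},\qquad\|D^3p\|_2^2\le Cg^{5/2}.$$
So Lemma~\ref{lin} gives a measure $\mu$ on $\cA'$ with $\Var Bx=o(1)$. Let $y$ be
an independent copy of $x-\E x$. Then
$\E D^2Q(x)(y,y)=\E\langle By,y\rangle=o(1)$.

Put $\ell=\E L$ and $\ell'=\E L_{y_1}$. By \eqref{hess}, $\ell\cdot\ell'=o(1)$.
For $m=\E x_1$ we have $L_m=\ell-\ell'+o(1)$. Since $L_m^2=0$ and $\ell'^2\ge0$,
it follows that $\ell^2=o(1)$. But $\varepsilon^2\ell^2$ is the mean of
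$\dist(f,f')^2$ for independent $f,f'$. So some ball of radius $o(1)\varepsilon$
has measure at least $1/2$, and \eqref{atoms} finishes the proof.
\end{proof}

Lemma~\ref{cluster} cannot simply be iterated, since we have no bound for the
diameter of $F$. To get around this, we show that maps which are far apart occupy
different directions in $M/M_0$. Give $M/M_0$ the Hermitian form $\deg L_b$. For
$f_0\in F$ consider on it the quotient of the form $b\mapsto L_b\cdot L_{f_0}$,
obtained by minimizing over lifts. Let $P_{f_0,\theta}$ be the projection onto the
sum of its eigenspaces with eigenvalue at most $\theta^2$.

\begin{lemma}\label{angle}
Let $\theta\ge1$ and $f,f_0\in F$, and let $t_i$ be the squared length of
$P_{f_0,\theta}\,x_i$. If $t=t_1+t_2+t_3\ge5/2$, then $\dist(f,f_0)\le C\theta$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon=\dist(f,f_0)\ge\theta$, and we use the norms
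\eqref{norms}. Lift $P_{f_0,\theta}\,x_i$ to $b_i\in M$ with
$L_{b_i}\cdot L_{f_0}\le\theta^2t_i$. Then $|b_i|^2\le C\varepsilon$, and the
triangle inequality gives $L_{b_i}\cdot L_f=t_i\varepsilon^2+O(\varepsilon\theta)$.
The class $w=\sum[x_i,b_i]$ has degree $t$. By \eqref{anti} and \eqref{pencil},
$$w\cdot\bar w=-\sum_{i,j}[x_i,x_j]\cdot[b_j,b_i]
=-t\varepsilon^2+O(\varepsilon\theta),\qquad w\cdot L_f=O(\varepsilon).$$
The Cauchy--Schwarz inequality for $[a,b]\cdot L_{f_0}$ gives
$w\cdot L_{f_0}=O(\varepsilon\theta)$. The class $u=w-\frac t2(L_f+L_{f_0})$ has
degree $0$, so by \eqref{hodge}
$$0\ge u\cdot\bar u=(t^2/2-t)\,\varepsilon^2+O(\varepsilon\theta).$$
Since $t^2/2-t\ge5/8$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cm}]
For nonempty $\cA\subset F$ let $\varrho_\cA$ be the average over $f\in\cA$ of the
operators $\frac13\sum x_ix_i^*$ on $M/M_0$. It is positive semidefinite of trace
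$1$. Its entropy $S(\varrho_\cA)=-\tr\varrho_\cA\log\varrho_\cA$ lies in
$[0,\log g]$. Let $T=Cg^{39/40}$ be the exponent in Lemma~\ref{cluster}, and put
$\lambda=10^5(T+2)$. Choose $\cA$ to maximize
$$\log|\cA|-\lambda S(\varrho_\cA).$$
Then
\begin{equation}\label{loss}
\log|F|\le\log|\cA|+\lambda\log g .
\end{equation}
Among the subsets of $\cA$ with at least $|\cA|/2$ elements, let $\mathcal B$ have
the least diameter $\varepsilon$. We claim that $\varepsilon<g^{1/4}$.

Suppose not. Use Lemma~\ref{cluster} to remove subsets of diameter
$o(1)\varepsilon$ from $\mathcal B$ until fewer than $|\cA|/4$ elements remain.
This gives disjoint sets $\cA_1,\dots,\cA_m$, with $m\le4e^T$, which cover at
least a quarter of $\cA$. Let $\cA_0$ be the rest of $\cA$, and put
$p_j=|\cA_j|/|\cA|$. Write $D$ for the relative entropy. By the choice of $\cA$,
$$\sum_jp_jD(\varrho_{\cA_j}\|\varrho_\cA)
=S(\varrho_\cA)-\sum_jp_jS(\varrho_{\cA_j})
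\le\frac1\lambda\sum_jp_j\log\frac1{p_j}\le10^{-5}.$$
Pinsker's inequality $\|\varrho-\varrho'\|_1^2\le2D(\varrho\|\varrho')$ (see
\cite{OP}) now gives an index $j\ge1$ with
$\|\varrho_{\cA_j}-\varrho_\cA\|_1\le0.01$.

Take $f_0\in\cA_j$. By \eqref{zero} there is $\theta\ge1$, with
$\theta=o(1)\varepsilon$, such that $L_{x_i}\cdot L_{f_0}\le\theta^2/100$ on
$\cA_j$. Hence $\tr P_{f_0,\theta}\,\varrho_{\cA_j}\ge0.99$, and so
$\tr P_{f_0,\theta}\,\varrho_\cA\ge0.98$. By Markov's inequality, more than half
of the elements of $\cA$ satisfy the hypothesis of Lemma~\ref{angle}. They form a
set of diameter at most $C\theta<\varepsilon$. This contradicts the choice of
$\mathcal B$ and proves the claim.

Finally, take $f_0\in\mathcal B$ and an Abel--Jacobi map $\iota:Y\to J_Y$. The
class $\iota^*\Theta$ is a multiple of $L_{\alpha_1}$ plus a class of degree $0$.
So \eqref{zero} gives $f^*\iota^*\Theta\cdot L_{f_0}\le C\sqrt g$ for
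$f\in\mathcal B$. In the normalization of Section 3, with $L_0=L_{f_0}/d$, this
implies $q(f_*)\le C\sqrt g$. Proposition~\ref{arch} gives
$\log|\mathcal B|\le Cg^{1-\delta}$, and the theorem follows from \eqref{loss}.
\end{proof}

\begin{remark}
Complex multiplication provides the Hermitian map $[\,,]$ and the sign in
\eqref{anti}, on which Lemma~\ref{spread} rests. Three copies of $A$ are needed in
\eqref{hess} and in Lemma~\ref{angle}. With two copies both estimates degenerate.
\end{remark}

\section*{Appendix: Examples of targets}

\begin{example}
Let $Y$ be the Fermat curve of degree $n\ge4$. The space $H^1(Y,\CC)$ is the sum
of eigenlines indexed by the triples of nonzero residues modulo $n$ with sum zero.
Each orbit of $(\mathbb Z/n)^*$ on these triples gives an isogeny factor of $J_Y$
with complex multiplication \cite{KR}. The triples $(1,1,-2)$, $(1,-2,1)$ and
$(-2,1,1)$ lie in different orbits, since $n$ does not divide $3$. Permuting the
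coordinates identifies the three factors. So Theorem~\ref{cm} applies.
\end{example}

\begin{example}
The Jacobian of the Klein quartic is isogenous to the cube of an elliptic curve
with complex multiplication by $\mathbb Q(\sqrt{-7})$ (see \cite{Ek}), and
Theorem~\ref{cm} applies again.
\end{example}

\begin{example}
The curve $Y_0:y^2=x^6-1$ maps onto the elliptic curve $A:y^2=x^3-1$. It is
uniformized by a subgroup of finite index in the arithmetic triangle group
$(2,4,6)$ \cite{Tk}, whose commensurator is dense in $PSL_2(\R)$. Pull back the
differential of $A$ to the upper half-plane. Its translates under the commensurator
span an infinite-dimensional space, since no nonzero finite-dimensional space of
holomorphic $1$-forms is invariant under $PSL_2(\R)$. Three independent translates
descend to a finite \'etale cover of $Y_0$, whose Jacobian therefore contains $A^3$
up to isogeny.

Bogomolov and Tschinkel \cite{BT} proved that every hyperelliptic curve of genus
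at least two over $\Qb$ has a finite \'etale cover which dominates $Y_0$. Taking a
fiber product, we see that every such curve has a finite \'etale cover to which
Theorem~\ref{cm} applies.
\end{example}

\end{document}
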